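# A SHORT PROOF OF THE REPLICATION THEOREMS FOR CREDIT DEFAULT SWAP MARKETS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorems of Bielecki, Jeanblanc and Rutkowski on the replication of defaultable and first-to-default claims with credit default swaps. Prices are determined only up to processes of finite variation. This is enough to show that the hedging error is a continuous local martingale of finite variation, and hence null. One argument covers any number of credit names, and in its general form it needs neither default intensities nor a Brownian filtration.

**1. Introduction.** Replication results in reduced-form models of credit risk are usually obtained in two stages. One finds the stochastic differential of each price, and one then equates coefficients. This is the route of Bielecki, Jeanblanc and Rutkowski [4]. Their main results, Theorems 2.1 and 3.1 in [4], give conditions under which credit default swaps (CDSs) replicate a defaultable claim and a first-to-default claim, respectively. The case of a trivial reference filtration had been treated in [3].

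The first stage amounts to a martingale representation in an enlarged filtration. Such representations were studied by Kusuoka [13], Blanchet-Scalliet and Jeanblanc [5], Aksamit, Jeanblanc and Rutkowski [1] and Choulli, Daveloose and Vanmaele [9], among others. For one name, the shortest derivation known to us is in Section 5 of Coculescu, Jeanblanc and Nikeghbali [10]. It uses a projection formula for the payoff, the compensator of the default indicator, a linear equation for the process $L$ defined below, and an integration by parts in which the finite variation terms are matched.

A hedger is exposed to the jump of prices at default and to their fluctuations before default, and the theorems in [4] impose one condition for each exposure. We read these conditions as statements about the paths of the hedging error. The first makes the error continuous, and the second makes it a process of finite variation. Since the error is a local martingale, it vanishes, and no drift has to be computed.

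Our starting decomposition (3) and the integration by parts applied to it are those of [10], which builds on [5]; there the term $C$ is an explicit integral. The consequences of immersion that we use go back to Brémaud and Yor [7] (see also Aksamit and Li [2]), and the uniqueness principle for local martingales is classical. What we add is that $C$, like every other term of finite variation, can be left unidentified. The projection formula, the compensator, the equation for $L$ and the drift calculation then drop out of the replication argument. The identity of the defaulting name plays no part in it, so no separate multi-name theory is needed.

The paper is arranged as follows. Section 2 contains the replication argument, for arbitrary integrable payoffs. Section 3 translates it into the notation of [4] and gives both theorems. Intensities appear only in that translation, because the statements in [4] are written in terms of them. As in those statements, immersion is assumed throughout.

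**2. Market with a single default event.** We work on a probability space $(\Omega,\mathcal G,\mathbb Q^*)$, where $\mathbb Q^*$ is the pricing measure and $\mathbb E$ is the corresponding expectation. We are given filtrations $\mathbb F\subset\mathbb G$ satisfying the usual conditions, and a $\mathbb G$-stopping time $\tau$ with values in $]0,\infty[$. Martingales are taken càdlàg, and they refer to $\mathbb G$ unless another filtration is named. We set

$$H_t=\mathbb 1_{\{\tau\le t\}},\qquad G_t=\mathbb Q^*(\tau>t\mid\mathcal F_t),\qquad L_t=(1-H_t)G_t^{-1}.$$

ASSUMPTION 2.1. (i) For each $t$, every $\mathcal G_t$-measurable random variable coincides on $\{t<\tau\}$ with an $\mathcal F_t$-measurable one.

(ii) Hypothesis (H) holds: every $\mathbb F$-martingale is a $\mathbb G$-martingale.

(iii) The process $G$ is continuous and strictly positive.

For an integrable, $\mathcal G_t$-measurable random variable $\eta$, we have

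$$\mathbb E(\eta\mid\mathcal F_t)=\mathbb E(\eta\mid\mathcal F_\infty).\tag{1}$$

Indeed, if $F$ is bounded and $\mathcal F_\infty$-measurable, then (ii) gives $\mathbb E(F\mid\mathcal G_t)=\mathbb E(F\mid\mathcal F_t)$. Hence $\mathbb E(\eta F)=\mathbb E(\eta\,\mathbb E(F\mid\mathcal F_t))=\mathbb E(\mathbb E(\eta\mid\mathcal F_t)F)$.

In particular, $G_t=\mathbb Q^*(\tau>t\mid\mathcal F_\infty)$. Thus $G$ is nonincreasing and, by (iii), the conditional law of $\tau$ given $\mathcal F_\infty$ has no atoms.

2.1. *Prices modulo finite variation.* The following relation discards the terms that we do not wish to compute.

DEFINITION 2.1. For càdlàg adapted processes $U$ and $U'$, we write $U\sim U'$ if $U-U'$ has finite variation on bounded intervals and is continuous except possibly at $\tau$.

We use two rules.

(R1) If $U\sim U'$ are semimartingales and $\theta$ is bounded and predictable, then $\int\theta\,dU\sim\int\theta\,dU'$. This holds because the difference is a Stieltjes integral.

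(R2) If $U\sim U'$ are local martingales with $U_0=U'_0$ and $\Delta U_\tau=\Delta U'_\tau$, then $U=U'$. This holds because a continuous local martingale of finite variation is constant.

By a *payoff* we mean an integrable, $\mathcal G_\tau$-measurable random variable $Y$, thought of as the discounted sum of the cash flows of a contract. Its *value* $N$ and its *projection* $m$ are

$$N_t=\mathbb E(Y\mid\mathcal G_t),\qquad m_t=\mathbb E(Y\mid\mathcal F_t).$$

Both are $\mathbb G$-martingales, the second by Hypothesis (H).

LEMMA 2.1. *For every payoff,*

$$N\sim\int L_-\,dm.\tag{2}$$

PROOF. Let $C_t=\mathbb E(YH_t\mid\mathcal F_\infty)$, computed from a regular conditional law of $(Y,\tau)$ given $\mathcal F_\infty$. Under this law $Y$ is integrable and $\tau$ has no atoms. So $C$ is the distribution function of a finite signed measure without atoms, that is, it is continuous and of finite variation. By (1), $C_t=\mathbb E(YH_t\mid\mathcal F_t)$.

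Assumption 2.1(i) gives $N_t=(1-H_t)\widetilde N_t+YH_t$ with $\widetilde N_t$ measurable with respect to $\mathcal F_t$. Conditioning on $\mathcal F_t$ yields $m_t=G_t\widetilde N_t+C_t$. Therefore

$$N=L(m-C)+YH,\tag{3}$$

first at each fixed time and then, by right-continuity, at all times.

The processes $L$, $LC$ and $YH$ are all $\sim0$, so $N\sim Lm$. Since $L$ has finite variation, integration by parts ([12], Proposition I.4.49) gives

$$Lm=L_0m_0+\int L_-\,dm+\int m\,dL.$$

The last term is a Stieltjes integral and is $\sim0$. □

2.2. *Replication of a payoff.* Hedge ratios may be unbounded, so we first fix the meaning of the integrals. Let $\varphi=(\varphi^1,\dots,\varphi^k)$ be predictable and let $\rho$ be a stopping time. For semimartingales $U,U^1,\dots,U^k$, the statement "$dU=\sum_l\varphi^l\,dU^l$ on $[0,\rho]$" means that, for every $c>0$,

$$\int\theta\,dU=\sum_{l=1}^k\int\theta\varphi^l\,dU^l,\qquad\text{where }\theta=\mathbb 1_{\{|\varphi|\le c\}}\mathbb 1_{[0,\rho]}.\tag{4}$$

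As $c\to\infty$, the left-hand side tends to $U_{\cdot\wedge\rho}-U_0$ by dominated convergence. Thus (4) says that the vector integral of $\varphi$, defined as usual by truncation (cf. [8]), exists on $[0,\rho]$ and equals $U-U_0$. When the $k$ integrals exist separately, it is their sum.

THEOREM 2.1. *Consider $k+1$ payoffs with values $N,N^1,\dots,N^k$ and projections $m,m^1,\dots,m^k$. Let $T>0$ and let $\varphi$ be a predictable process such that*

$$\Delta N_\tau=\sum_l\varphi^l_\tau\,\Delta N^l_\tau\ \text{ on }\{\tau\le T\},\qquad dm=\sum_l\varphi^l\,dm^l\ \text{ on }[0,T\wedge\tau].\tag{5}$$

*Then $dN=\sum_l\varphi^l\,dN^l$ on $[0,T\wedge\tau]$.*

PROOF. Take $\theta$ as in (4), with $\rho=T\wedge\tau$. By Lemma 2.1, rule (R1) and the second condition in (5),

$$\int\theta\,dN\ \sim\ \int\theta L_-\,dm\ =\ \sum_l\int\theta\varphi^lL_-\,dm^l\ \sim\ \sum_l\int\theta\varphi^l\,dN^l.$$

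The two ends are local martingales starting from zero. By the first condition in (5), they have the same jump at $\tau$. By (R2), they are equal. □

**3. Market of credit default swaps.** We now adopt the model of [4]. There are $n\ge1$ finite, strictly positive default times $\tau_1,\dots,\tau_n$, and $\tau=\tau_1\wedge\dots\wedge\tau_n$. The filtration $\mathbb F$ is generated by a $d$-dimensional Brownian motion $W$. The filtration $\mathbb G$ is generated by $\mathbb F$ and the indicators $\mathbb 1_{\{\tau_i\le t\}}$, and both satisfy the usual conditions. The savings account is $B_t=\exp(\int_0^tr_u\,du)$, with $r$ an $\mathbb F$-progressive process.

Assumption 2.1(i) is automatic, since all default indicators vanish before $\tau$. Parts (ii) and (iii) remain in force, as in [4], together with the following.

ASSUMPTION 3.1. Almost surely exactly one name, denoted by $J$, defaults at $\tau$. There are nonnegative $\mathbb F$-progressive processes $\lambda^1,\dots,\lambda^n$ such that the processes

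$$\widehat M^i_t=\mathbb 1_{\{\tau\le t,\,J=i\}}-\int_0^{t\wedge\tau}\lambda^i_u\,du\tag{6}$$

are martingales.

REMARK. The martingale property is Assumption 3.2 in [4]. The absence of ties is contained in the identity $\widehat M=\sum_i\widehat M^i$ of Section 3.1.1 there, as one sees by comparing jumps.

For $n=1$, the postulate in [4] is instead that $G+\int\lambda G\,du$ is an $\mathbb F$-martingale. This implies Assumption 3.1 (cf. [11]). Indeed, it gives $\mathbb E(\widehat M^1_t-\widehat M^1_s\mid\mathcal F_s)=0$ for $s<t$. The increment vanishes on $\{\tau\le s\}$, so Assumption 2.1(i) allows us to replace $\mathcal F_s$ by $\mathcal G_s$.

3.1. *Contracts and their prices.* A contract is given by its dividend process $D$, which is adapted, of finite variation and constant after maturity. We require only that $Y=\int_{]0,\infty[}B_u^{-1}\,dD_u$ be integrable, which follows from the integrability conditions in [4]. The discounted cumulative price, the cumulative price and the ex-dividend price are

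$$S^{c,*}_t=\mathbb E(Y\mid\mathcal G_t),\qquad S^c_t=B_tS^{c,*}_t,\qquad S_t=S^c_t-B_t\int_{]0,t]}B_u^{-1}\,dD_u.\tag{7}$$

The *pre-default price* $\widetilde S$ is the càdlàg $\mathbb F$-adapted process equal to $S$ before $\tau$. It is unique because $G>0$.

3.1.1. *First-to-default claims.* A claim $(X,A,Z,\tau)$ with maturity $T$ has three components:

- an $\mathcal F_T$-measurable amount $X$, paid at $T$ if $T<\tau$;
- a continuous $\mathbb F$-adapted stream $A$ of finite variation, with $A_0=0$, paid until $T\wedge\tau$;
- an $\mathbb F$-predictable vector $Z=(Z^1,\dots,Z^n)$, of which $Z^J_\tau$ is paid at $\tau$ if $\tau\le T$.

For $n=1$ this is a defaultable claim in the sense of [4]. The discounted sum of the cash flows is

$$Y=B_T^{-1}X\mathbb 1_{\{T<\tau\}}+\int_0^TB_u^{-1}\mathbb 1_{\{u<\tau\}}\,dA_u+B_\tau^{-1}Z^J_\tau\mathbb 1_{\{\tau\le T\}}.\tag{8}$$

This is a payoff, and its value is $S^{c,*}$. The hedging conditions of [4] are stated in terms of $\widetilde S$ and the martingale

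$$m_t=\mathbb E\Big(B_T^{-1}G_TX+\int_0^TB_u^{-1}G_u\Big(dA_u+\sum_iZ^i_u\lambda^i_u\,du\Big)\,\Big|\,\mathcal F_t\Big).\tag{9}$$

The next lemma identifies them with the quantities in (5).

LEMMA 3.1. (i) *The martingale (9) is well defined and is the projection of the payoff (8).*

(ii) *The pre-default price exists, and $\Delta S^{c,*}_\tau=B_\tau^{-1}(Z^J_\tau-\widetilde S_\tau)$ almost surely on $\{\tau\le T\}$.*

PROOF. (i) By (1) and Fubini's theorem,

$$\mathbb E(\widehat M^i_t\mid\mathcal F_t)=\mathbb Q^*(\tau\le t,\,J=i\mid\mathcal F_\infty)-\int_0^tG_u\lambda^i_u\,du.$$

The left-hand side is an $\mathbb F$-martingale. The right-hand side is continuous, of finite variation and null at zero. So both vanish, which means that

$$\mathbb Q^*(\tau\in du,\,J=i\mid\mathcal F_\infty)=G_u\lambda^i_u\,du.\tag{10}$$

The data $B,X,A,Z$ are $\mathcal F_\infty$-measurable, so $\mathbb E(Y\mid\mathcal F_\infty)$ is obtained by integrating out $(\tau,J)$ in (8). For fixed data, the first two terms of (8) are bounded functions of $\tau$. Since $Y$ is integrable, the third term is almost surely integrable against (10). Integrating term by term gives the random variable inside (9).

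(ii) By (3) and (7), for $t<T$,

$$\widetilde S_t=B_t\Big(G_t^{-1}(m_t-C_t)-\int_0^tB_u^{-1}\,dA_u\Big),$$

and $\widetilde S_t=0$ for $t\ge T$. Since $\mathbb F$ is Brownian, $m$ is continuous, and hence so is $\widetilde S$ on $[0,T[$. On $\{\tau<T\}$, therefore, $S$ jumps at $\tau$ from $\widetilde S_\tau$ to $0$, while $D$ jumps by $Z^J_\tau$. Finally, $\mathbb Q^*(\tau=T)=0$. □

3.1.2. *Traded swaps.* For $l=1,\dots,k$, the $l$th CDS is written on the name $j_l$. It has maturity $T_l\ge T$, spread $\kappa_l$ and $\mathbb F$-predictable protection $\delta^l$, so that

$$D^l_t=\delta^l_{\tau_{j_l}}\mathbb 1_{\{\tau_{j_l}\le t\wedge T_l\}}-\kappa_l\,(t\wedge T_l\wedge\tau_{j_l}).$$

Its prices are denoted by $S^{c,l,*}$, $S^l$ and $\widetilde S^l$.

As in [4], for $i\ne j_l$ we let $S^l_{\cdot|i}$ be an $\mathbb F$-predictable process such that $S^l_\tau=S^l_{\tau|i}$ on $\{J=i\}$. These processes are taken as given in [4]; the closing remark shows that they exist. We put $Z^{l,j_l}=\delta^l$ and $Z^{l,i}=S^l_{\cdot|i}$ for $i\ne j_l$.

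By (7), the integrable variable $S^{c,l,*}_\tau$ is the payoff (8) of the claim with maturity $T_l$, no terminal payment, stream $-\kappa_lt$ and recovery $(Z^{l,1},\dots,Z^{l,n})$. By optional sampling, the value of this payoff is $S^{c,l,*}_{\cdot\wedge\tau}$. This claim and the CDS pay the same dividends before $\tau$, so they have the same pre-default price. Thus Lemma 3.1 applies to each CDS stopped at $\tau$.

We write $m^l$ for the corresponding martingale (9), which is called $n^l$ in [4]. Finally, $\xi$ and $\zeta^l$ are the $\mathbb F$-predictable processes with $dm=\xi\,dW$ and $dm^l=\zeta^l\,dW$.

3.2. *Replication with traded swaps.* A strategy $(\varphi^0,\dots,\varphi^k)$ has an adapted component $\varphi^0$ and predictable components $\varphi^1,\dots,\varphi^k$. It is *self-financing* with wealth $V$ if

$$V=\varphi^0B+\sum_l\varphi^lS^l,\qquad dV=\varphi^0\,dB+\sum_l\varphi^l\,(dS^l+dD^l).\tag{11}$$

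As in (4), the second equality is read after multiplication by $\mathbb 1_{\{|(\varphi^1,\dots,\varphi^k)|\le c\}}$, which makes each term well defined.

The following result is Theorem 3.1 of [4] and, for $n=1$, Theorem 2.1 of [4].

THEOREM 3.1. *Let $\widetilde\varphi^1,\dots,\widetilde\varphi^k$ be $\mathbb F$-predictable processes such that, for almost every $t\in[0,T]$,*

$$\sum_l\widetilde\varphi^l_t\,(Z^{l,i}_t-\widetilde S^l_t)=Z^i_t-\widetilde S_t\quad(i=1,\dots,n),\qquad\sum_l\widetilde\varphi^l_t\,\zeta^l_t=\xi_t.\tag{12}$$

*Set $\varphi^l_t=\widetilde\varphi^l_{t\wedge\tau}$.*

(a) *The equations*

$$V_0=S^c_0,\qquad d(B^{-1}V)=\sum_l\varphi^l\,dS^{c,l,*}\tag{13}$$

*define a process $V$ on $[0,T]$. With $\varphi^0=B^{-1}(V-\sum_l\varphi^lS^l)$, the strategy is self-financing with wealth $V$, and*

$$V_{t\wedge\tau}=S^c_{t\wedge\tau}\qquad\text{for every }t\in[0,T].$$

*If $n=1$, then $V_t=S^c_t$ for every $t\in[0,T]$, and the positions in the CDSs after $\tau$ may be chosen arbitrarily.*

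(b) *On $[0,T\wedge\tau]$ we have*

$$dS^{c,l,*}=\sum_iB^{-1}(Z^{l,i}-\widetilde S^l)\,d\widehat M^i+G^{-1}\,dm^l.\tag{14}$$

*Hence $V$ is the process prescribed by formula (44) and Lemma 3.2 in [4].*

PROOF. (a) By (10), $\tau$ has a density given $\mathcal F_\infty$, so the first condition in (12) holds at $t=\tau$ almost surely on $\{\tau\le T\}$. Taking $i=J$ and using Lemma 3.1(ii), we get the first condition in (5). The second condition in (12) and Lemma 3.1(i) give the second condition in (5).

By Theorem 2.1, the integral in (13) exists on $[0,T\wedge\tau]$ and $V=S^c$ there. After $\tau$ the positions $\varphi^l$ are constant, so the integral extends to $[0,T]$.

Next, (7) gives $B\,dS^{c,l,*}=dS^l+dD^l-rS^l\,dt$. It follows from (13) that

$$dV=r\Big(V-\sum_l\varphi^lS^l\Big)dt+\sum_l\varphi^l\,(dS^l+dD^l),$$

which is (11).

If $n=1$, then after $\tau$ the processes $S^{c,*}$, $S^{c,l,*}$ and $D^l$ are constant and $S^l=0$. This proves the last assertion.

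(b) Let $U$ be the integral of the right-hand side of (14), stopped at $T\wedge\tau$ and started from $S^{c,l,*}_0$. The proof of Lemma 3.1 shows that $\int_0^TB_u^{-1}|Z^{l,i}_u-\widetilde S^l_u|\lambda^i_u\,du<\infty$ almost surely. A predictable process that is pathwise integrable against the intensity of a point process has a local martingale as its compensated integral ([6], Chapter II, Theorem T8). Hence $U$ is a local martingale.

The integrals against $\widehat M^i$ are $\sim0$, so Lemma 2.1 gives $U\sim S^{c,l,*}_{\cdot\wedge T\wedge\tau}$. By Lemma 3.1(ii), the two processes have the same jump at $\tau$. By (R2), they are equal. □

REMARK. For completeness, we check that the processes $S^l_{\cdot|i}$ in the statement exist. Put $\tau'=\min_{i\ne J}\tau_i>\tau$ and $\mathcal A=\mathcal F_\infty\vee\sigma(\tau,J)$, and ignore null sets. On $\{q<\tau'\}$, the default indicators up to time $q$ are functions of $(\tau,J)$. So $S^l_q$ coincides there with an $\mathcal A$-measurable variable. Letting dyadic $q$ decrease to $\tau$, we see by right-continuity that $S^l_\tau$ is $\mathcal A$-measurable.

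Now $\mathcal A$ is generated by $\mathcal K=\sigma(W_{\cdot\wedge\tau},\tau,J)\subset\mathcal G_\tau$ and $W'=W_{\tau+\cdot}-W_\tau$. Under Hypothesis (H), $W$ is a $\mathbb G$-Brownian motion, so $W'$ is independent of $\mathcal G_\tau$. The bounded, $\mathcal G_\tau$-measurable variable $\eta=\arctan S^l_\tau$ therefore satisfies $\eta=\mathbb E(\eta\mid\mathcal A)=\mathbb E(\eta\mid\mathcal K)$. Thus $S^l_\tau=f(W_{\cdot\wedge\tau},\tau,J)$ for a Borel function $f$, and the $\mathbb F$-predictable process $S^l_{t|i}=f(W_{\cdot\wedge t},t,i)$ has the required property.
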